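\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{On Kudla's modularity conjecture in higher signature: the case of two Eisenstein lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article proves Kudla's conjecture on the modularity of special cycles in Chow groups, in every genus, for two unitary Shimura varieties of signatures $(2,2)$ and $(3,2)$ attached to $\mathbb{Q}(\sqrt{-3})$. The first is the Hermitian modular fourfold of this field. We obtain the result by showing that rational and homological equivalence agree on both varieties.
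\end{abstract}

\tableofcontents

\section{Introduction}

A hermitian lattice of signature $(p,q)$ over an imaginary quadratic field defines a connected Shimura variety $X$ of dimension $pq$. For $1\leq n\leq p$, this variety carries special cycles of codimension $nq$, indexed by hermitian matrices of size $n$.

Kudla and Millson \cite{KM} showed that the cohomology classes of these cycles are the Fourier coefficients of a Hermitian modular form of genus $n$. Kudla's modularity conjecture, first raised for orthogonal groups in \cite{Ku04}, asks for the same statement in the Chow group.

For $q=1$, the conjecture is known through the work of Liu \cite{Liu}, Xia \cite{Xia} and Raum \cite{Ra}. The proof starts from special divisors, as in the theorem of Borcherds \cite{Bor}, and reaches higher codimension through Fourier--Jacobi series. For $q\geq 2$ the generating series contain no divisors to start from, and the survey \cite{GT} lists the question as a major open problem. To our knowledge, it has not been settled for any variety with $p,q\geq 2$.

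We settle it for the full unitary groups of two lattices over the Eisenstein integers, of signatures $(2,2)$ and $(3,2)$. The corresponding varieties have dimensions $4$ and $6$. Every genus and every invariant weight function is allowed (Theorem \ref{main}). We do not prove the conjecture for other fields or signatures, and at deeper level we only reach the weight functions of Corollary \ref{deep}.

In the orthogonal setting, Kudla \cite{Ku21} deduced modularity in Chow groups from the Bloch--Beilinson conjectures. Here we prove the injectivity that we need: on our two varieties, a homologically trivial cycle is zero in the rational Chow group (Theorem \ref{inj}).

For this, we cover $X$ by a moduli space of cyclic triple covers of curves. Prym varieties of such covers were used to parametrize unitary Shimura varieties by Schoen \cite{Sch} and Faber \cite{Fa}. We check the Chow--K\"unneth generation property on the strata of a compactification, a method that Canning and Larson \cite{CL} developed for moduli of curves. An argument of weights on the boundary then passes from the compactification to the part lying over $X$.\newline

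Section 2 introduces the two varieties and their period maps. Section 3 compares their Chow rings with cohomology. Section 4 applies this to special cycles.\newline

\textbf{Notations: }Varieties are complex and may be reducible. Chow groups have rational coefficients, and so does cohomology unless otherwise stated. A separated Deligne--Mumford stack and its coarse space have the same Chow groups. For varieties with quotient singularities these groups form a ring, with pull-backs along arbitrary morphisms (see \cite{Vi89}).

We write $\omega=e^{2\pi i/3}$, $k=\mathbb{Q}(\omega)$, $\mathcal{O}=\mathbb{Z}[\omega]$ and $\theta=\omega-\overline{\omega}=\sqrt{-3}$. Hermitian forms are linear in the first variable. The dual of a hermitian lattice $\Lambda$ is $\Lambda^\vee=\{x\,:\,(x,\Lambda)\subset\mathcal{O}\}$.

\section{Unitary modular varieties}

Let $H$ be the hermitian $\mathcal{O}$-lattice with Gram matrix
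$$\left(\begin{array}{cc} 0 & \theta \\ \overline{\theta} & 0\end{array}\right).$$
We put $L_2=H\oplus H$ and $L_3=H\oplus H\oplus\langle 1\rangle$. From now on $p\in\{2,3\}$. The space $V=L_p\otimes_{\mathcal{O}}k$ has signature $(p,2)$.

\begin{de}
Let $\mathcal{D}$ be the domain of negative definite planes in $V\otimes_k\mathbb{C}$ and let $\Gamma=U(L_p)$. We put $X=\Gamma\backslash\mathcal{D}$ and we call $X^*$ its Baily--Borel compactification.
\end{de}

The variety $X$ has dimension $2p$ and quotient singularities. For $p=2$, the group $\Gamma$ is the Hermitian modular group $U(2,2)(\mathcal{O})$.

Let $\mathcal{R}$ be the stack of $\mathbb{Z}/3$-covers $\pi:\tilde{C}\rightarrow C$ of a smooth curve of genus $g$, with local monodromy $a_i$ at the branch point $x_i$, for the following data:
\begin{itemize}
\item if $p=3$, then $g=2$, $(a_i)=(1,1,1)$ and the branch points are unordered;
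\item if $p=2$, then $g=1$, $(a_i)=(1,1,2,2)$ and the branch points are ordered.
\end{itemize}
In both cases $\mathcal{R}$ is smooth of dimension $2p$.

Such a cover is given by a line bundle $\eta$ with $\eta^3\simeq\mathcal{O}_C(\sum a_ix_i)$. We have $\pi_*\mathcal{O}_{\tilde{C}}=\mathcal{O}_C\oplus\eta^{-1}\oplus\eta'^{-1}$, where $\eta\eta'\simeq\mathcal{O}_C(\sum x_i)$. Hence
$$H^0(K_{\tilde{C}})=H^0(K_C)\oplus H^0(K_C\eta)\oplus H^0(K_C\eta').$$
By Riemann--Roch, the last two summands have dimensions $2$ and $p$.

Let $\sigma$ be the deck transformation acting by $\omega$ on $H^0(K_C\eta)$. We put
$$\Lambda=\ker(1+\sigma+\sigma^2)\subset H^1(\tilde{C},\mathbb{Z}).$$
This is an $\mathcal{O}$-module of rank $p+2$, with $\omega$ acting as $\sigma$. Since $\theta$ generates the different of $k$, the intersection form on $\Lambda$ can be written $\pm\tr_{k/\mathbb{Q}}((x,y)/\theta)$ for an $\mathcal{O}$-valued hermitian form, and the two forms define the same dual lattice. We identify $\Lambda\otimes_{\mathcal{O}}\mathbb{C}$ with the $\omega$-eigenspace of $H^1(\tilde{C},\mathbb{C})$. By the Riemann relations, we may choose the sign so that the form has signature $(p,2)$ and is negative definite on $H^0(K_C\eta)$.

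\begin{prop}\label{lattice}
The lattice $\Lambda$ is isometric to $L_3$ if $p=3$, and to $H\oplus\langle 1\rangle\oplus\langle -1\rangle$ if $p=2$.
\end{prop}
\begin{proof}
Call $\Lambda_0$ the lattice of the statement.

As $\sigma$ has a fixed point, the orbifold fundamental group of $\tilde{C}/\langle\sigma\rangle$ is $\pi_1(\tilde{C})\rtimes\mathbb{Z}/3$. An invariant homomorphism $\pi_1(\tilde{C})\rightarrow\mathbb{Z}$ extends to this group and kills its elements of finite order. Therefore $H^1(\tilde{C},\mathbb{Z})^\sigma=\pi^*H^1(C,\mathbb{Z})$.

The intersection form on this sublattice is three times a unimodular form, and $\Lambda$ is its orthogonal complement. So $\Lambda^\vee/\Lambda\simeq(\mathbb{Z}/3)^{2g}$, with trivial action of $\sigma$. It follows that $\theta\Lambda^\vee\subset\Lambda$ and, given the signature, that $\det\Lambda=3^g=\det\Lambda_0$.

We now use the local classification of \cite{Ja}. Away from $3$, the lattices $\Lambda$ and $\Lambda_0$ are self-dual, hence isometric. At $3$, each is the sum of $H^g$ and of a self-dual lattice, which is determined by its rank and determinant. They are thus isometric at every place. By the Hasse principle, we may write $\Lambda=\gamma\Lambda_0$, where $\gamma\in G(\mathbb{A}_f)$ and $G$ is the unitary group of $\Lambda_0\otimes_{\mathcal{O}} k$.

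The ideal of $\det\gamma$ has the form $\mathfrak{a}/\overline{\mathfrak{a}}$, and $\mathfrak{a}$ is principal. So $\det\gamma$ is the product of an element of norm one of $k$ and of an adelic unit of norm one. Letting these two scalars act on the summand $\langle 1\rangle$ of $\Lambda_0$, we reduce to $\det\gamma=1$. Strong approximation for the special unitary group concludes.
\end{proof}

\begin{prop}\label{sublattice}
If $p=2$, the monodromy of $\mathcal{R}$ preserves a sublattice of $\Lambda$ isometric to $L_2$.
\end{prop}
\begin{proof}
The lattice $\Lambda^\vee$ is the orthogonal projection of $H^1(\tilde{C},\mathbb{Z})$. Hence $\theta\Lambda^\vee=(1-\sigma)H^1(\tilde{C},\mathbb{Z})$, and $\Lambda/\theta\Lambda^\vee$ is the Tate cohomology group $\hat{H}^{-1}(\mathbb{Z}/3,H^1(\tilde{C},\mathbb{Z}))$.

Let $\tilde{x}_i$ be the ramification points. The only cohomology group of the pair $(\tilde{C}\setminus\{\tilde{x}_1\},\tilde{x}_2)$ is $H^1(\tilde{C},\mathbb{Z})$. So $\Lambda/\theta\Lambda^\vee$ is the equivariant Tate cohomology of this pair in degree $0$. By the localization theorem, it is also that of the fixed locus $(\{\tilde{x}_2,\tilde{x}_3,\tilde{x}_4\},\tilde{x}_2)$. Monodromy acts through equivariant homeomorphisms fixing each $\tilde{x}_i$. It is therefore trivial on $\Lambda/\theta\Lambda^\vee$, and it preserves every lattice between $\theta\Lambda^\vee$ and $\Lambda$.

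Let $e,f$ be the standard basis of $\langle 1\rangle\oplus\langle -1\rangle$. The vectors $u=e+f$ and $v=\omega(\omega e+f)$ are isotropic and satisfy $(u,v)=\theta$. Their span contains $\theta e$ and $\theta f$. The sublattice $H\oplus(\mathcal{O}u+\mathcal{O}v)$ has the required properties.
\end{proof}

In both cases, the plane $H^0(K_C\eta)$ thus defines a period map $\psi:\mathcal{R}\rightarrow X$.

\begin{prop}\label{dominant}
The map $\psi$ is dominant.
\end{prop}
\begin{proof}
The cotangent space of $\mathcal{R}$ is the space of invariant quadratic differentials on $\tilde{C}$, that is $H^0(K_C^2(\sum x_i))$. The codifferential of a local lift of $\psi$ to $\mathcal{D}$ is the multiplication map
$$H^0(K_C\eta)\otimes H^0(K_C\eta')\rightarrow H^0(K_C^2(\textstyle\sum x_i)).$$
Both sides have dimension $2p$. If the pencil $|K_C\eta|$ has no base point, the base point free pencil trick identifies the kernel with $H^0(\eta'\eta^{-1})$.

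For $p=3$, we choose $\eta$ of degree one with no section, and a reduced divisor $\sum x_i$ in the pencil $|\eta^3|$. A base point $x$ of $|K_C\eta|$ would give $\eta\simeq\mathcal{O}_C(x)$, so there is none. The kernel is $H^0(\eta)=0$.

For $p=2$, the pencil $|\eta|$ has degree two on a curve of genus one, so it has no base point. The bundle $\eta'\eta^{-1}=\eta(-x_3-x_4)$ has degree zero and its cube is $\mathcal{O}_C(x_1+x_2-x_3-x_4)$. For general $x_i$ it has no section.
\end{proof}

We keep only a connected component of $\mathcal{R}$ on which $\psi$ is dominant. Let $\overline{\mathcal{R}}$ be its compactification by twisted covers of stable curves \cite{ACV}. It is a smooth proper Deligne--Mumford stack. Its boundary is a normal crossing divisor, whose branches at a point correspond to the nodes of $C$. Its coarse space $\overline{R}$ is projective and parametrizes admissible covers.

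For $p=3$, let $\Delta_t$ be the boundary divisor whose general point has a rational tail carrying exactly two branch points, and let $\Delta$ be the union of the other boundary components. For $p=2$, let $\Delta$ be the whole boundary.

\begin{prop}\label{proper}
The period map extends to a morphism $\overline{R}\rightarrow X^*$. The preimage $R$ of $X$ is proper, surjective and generically finite over $X$. Its complement is a union of irreducible components of $\Delta$.
\end{prop}
\begin{proof}
In a chart of $\overline{\mathcal{R}}$, the open part $\mathcal{R}$ is a product of discs and punctured discs. After extracting roots of the coordinates, the monodromy lies in a neat subgroup of $\Gamma$ and Borel's extension theorem \cite{Bo} applies. The extension descends to $\overline{R}$ and is algebraic by GAGA. The second assertion then follows from Proposition \ref{dominant}.

A point of $\overline{R}$ maps into $X$ if and only if its local monodromy group is finite. Indeed, if it maps into $X$, this group fixes a point of $\mathcal{D}$. Conversely, if the group is finite, the period map lifts to the bounded domain $\mathcal{D}$ after extracting roots. The lift extends, and it takes its values in $\mathcal{D}$ by the maximum principle.

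The local monodromy group is generated by the commuting monodromies around the branches of the boundary. So $\overline{R}\setminus R$ is the union of the boundary components around which monodromy has infinite order.

It remains to exclude $\Delta_t$. Its vanishing cycle bounds a disc containing two branch points. As $1+1\neq 0$ in $\mathbb{Z}/3$, the preimage of this cycle in $\tilde{C}$ is connected, and it bounds the preimage of the disc. A power of the monodromy is thus a power of a Dehn twist along a separating curve, which acts trivially on $H^1(\tilde{C},\mathbb{Z})$.
\end{proof}

\section{The Chow ring}

We recall the Chow--K\"unneth generation property of \cite{To} and \cite{CL}.

\begin{de}
A variety or a separated Deligne--Mumford stack $Y$ has property (K) if, for every variety $T$, the product map
$$\CH_*(Y)\otimes\CH_*(T)\rightarrow\CH_*(Y\times T)$$
is surjective.
\end{de}

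This only depends on the coarse space. We will use the following facts from \cite{CL}.

\begin{prop}\label{formal}
(a) Property (K) passes to open subsets, to products and to images under proper surjective morphisms. It holds for $Y$ if it holds for a closed subset and for its complement.\\
(b) It passes from the base to the total space of an affine bundle or of the projectivization of a vector bundle. It holds for the base of a $GL_n$-torsor if and only if it holds for the total space.\\
(c) It holds for $\mathcal{M}_{0,m}$, for $\mathcal{M}_{1,m}$ with $m\leq 10$ and for $\mathcal{M}_{2,m}$ with $m\leq 9$.
\end{prop}

Points (a) and (b) are formal. For torsors, one uses that the Chow group of the total space is the quotient of that of the base by the action of the Chern classes. Stratifying by diagonals, (c) also gives (K) for the fibre powers of the universal curve over $\mathcal{M}_{1,1}$ or $\mathcal{M}_2$ that occur below.

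\begin{prop}\label{diagonal}
Let $Y$ be a projective variety with property (K).\\
(a) If $\nu:Y'\rightarrow Y$ is a resolution, $\nu_*H_*(Y')$ is spanned by classes of cycles on $Y$.\\
(b) If $Y$ has quotient singularities, the cycle class map $\CH^*(Y)\rightarrow H^*(Y)$ is bijective.
\end{prop}
\begin{proof}
The argument is standard. The graph of $\nu$ is rationally equivalent to a sum $\sum b_i\times c_i$ on $Y'\times Y$. So $\nu_*\alpha=\sum\deg(\alpha\cdot b_i)c_i$ for every $\alpha\in H_*(Y')$, which gives (a).

For (b), we decompose the diagonal of $Y$ in the same way. The formula $\alpha=\sum\deg(\alpha\cdot b_i)c_i$ then holds both in $\CH^*(Y)$ and in $H^*(Y)$.
\end{proof}

We turn to the spaces from which the strata of $\overline{R}$ are built. Covers are now allowed to be disconnected. Following \cite{JKK}, we will fix a point of the cover above certain unramified marked points. We call such a marked point \emph{framed}. Two covers can be glued canonically along framed points, and the resulting gluing morphisms are finite.

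Let $U_{\gamma,m}$ be the space of unramified $\mathbb{Z}/3$-covers of a smooth curve of genus $\gamma$ with $m$ framed points.

\begin{prop}\label{U}
The space $U_{\gamma,m}$ has property (K) for $\gamma=0$ and $m\geq 3$, for $\gamma=1$ and $1\leq m\leq 3$, and for $(\gamma,m)=(2,1)$.
\end{prop}
\begin{proof}
Trivial covers give copies of $\mathcal{M}_{\gamma,m}$, so we only consider connected covers.\newline

Let $\gamma=1$. With the first framing as origin, the cover is an elliptic curve with a point $P$ of order three. Our space is thus open in the fibre power $\mathcal{E}^{m-1}$ of the universal curve over $Y_1(3)$. Up to a $\mathbb{G}_m$-torsor, $\mathcal{E}$ is the family of smooth curves
$$y^2+c_1xy+c_3y=x^3,\qquad P=(0,0),$$
over an open subset of $\mathbb{A}^2$. A point other than $0$ and $P$ has $y\neq 0$ and satisfies
$$c_1x+c_3=(x^3-y^2)/y.$$
So the complement of the sections $0$ and $P$ is open in the space of $(c_1,x,y)$, and $\mathcal{E}$ has (K). Two such points with $x_1\neq x_2$ determine $c_1$ and $c_3$, so these pairs form an open subset of $\mathbb{A}^4$. In the remaining pairs, one point is $0$ or $P$, or the two points are equal or opposite. They form a finite union of copies of $\mathcal{E}$. Hence $\mathcal{E}^2$ has (K).\newline

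Let $(\gamma,m)=(2,1)$. A single framing does not change the coarse space. We are thus considering the universal curve over the space of pairs $(C,\eta)$, with $\eta$ of order three. The space $S$ of squarefree binary sextics $F$ is a $GL_2$-torsor over $\mathcal{M}_2$, with universal curve $y^2=F$ (see \cite{Vi98}). Let $S'\rightarrow S$ be the finite \'etale cover given by the choice of $\eta$.

We use the classical description of $S'$, which goes back to Clebsch. Let $D$ be the unique divisor in $|K_C\eta|$. There is a section of $K_C^3$ with divisor $3D$. It is not a binary cubic, since $D$ is not canonical. So it can be normalized to $y-f_3$ for a unique binary cubic $f_3$. Taking norms gives
$$F=f_3^2-f_2^3,$$
with a binary quadratic form $f_2$ which is unique up to $\mu_3$. Conversely, such an expression of a squarefree $F$ defines $D=\{f_2=0,\ y=f_3\}$, and $\mathcal{O}_C(D)K_C^{-1}$ has order three. Let $S''\subset\mathbb{A}^7$ be the open set of these pairs $(f_2,f_3)$. The morphism $S''/\mu_3\rightarrow S'$ is bijective, hence an isomorphism by Zariski's main theorem.

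It is now enough to treat the universal curve over $S''$. It maps $SL_2$-equivariantly to $\mathbb{P}^1$. So it is the union of the fibre $\Phi$ over $[1:0]$ and of a copy of $\mathbb{A}^1\times\Phi$. If $c_2,c_3$ are the leading coefficients of $f_2,f_3$, then $\Phi$ is open in
$$\{(c_3-y)(c_3+y)=c_2^3\}\times\mathbb{A}^5.$$
The first factor is a toric surface, hence is stratified by tori. This concludes.
\end{proof}

Let $N_{\gamma,m}$ be the space of the following data: a smooth curve $E$ of genus $\gamma$ with distinct points $t_1,\dots,t_m$, a line bundle $\eta$ of degree one, a non-zero section $s$ of $\eta^3$ whose divisor is not of the form $3x$, and non-zero vectors $w_j\in\eta_{t_j}$ such that $w_j^3=s(t_j)$. Where the divisor of $s$ is reduced, this is the space of covers $w^3=s$ with $m$ framed points.

\begin{prop}\label{N}
The space $N_{\gamma,m}$ has property (K) for
$$(\gamma,m)\in\{(2,0),(1,2),(0,2),(0,3),(0,4)\}.$$
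\end{prop}
\begin{proof}
For $(2,0)$, every $\eta$ has the form $\mathcal{O}_E(r_1+r_2+r_3)K_E^{-1}$, and $h^0(\eta^3)=2$. So the coarse space is a proper image of an open subset of a $\mathbb{P}^1$-bundle over the third fibre power of the universal curve over $\mathcal{M}_2$.

For $(0,2)$, the vectors $w_1,w_2$ determine homogeneous coordinates $x,y$ in which $s=x^3+bx^2y+cxy^2+y^3$. The space is open in $\mathbb{A}^2$.

In the other cases, $w_1$ rigidifies $\eta$. The data $(E,(t_j),\eta,w_1)$ are parametrized by $\mathcal{M}_{0,m}$ or by the universal curve over $\mathcal{M}_{1,2}$. Each further $w_j$ adds a $\mathbb{G}_m$-torsor. As $3-m>2\gamma-2$, we have $H^1(\eta^3(-\sum t_j))=0$. The sections $s$ with $s(t_j)=w_j^3$ therefore form an affine bundle, in which $N_{\gamma,m}$ is open.
\end{proof}

We need to interpret the points of $N_{\gamma,m}$ where $s$ has a double zero. In $\overline{M}_{\gamma,m+3}/\mathfrak{S}_3$, consider the open set of curves which are smooth, except possibly for a rational tail carrying exactly two of the three unordered points and no other marked point. Contracting the tail identifies it with the coarse space of triples $(E,(t_j),D)$, where $D$ is effective of degree three, avoids the $t_j$ and is not of the form $3x$.

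Over this open set, the coarse space of $N_{\gamma,m}$ and that of framed admissible covers are both normal and finite. They agree where $D$ is reduced, so they are isomorphic.

\begin{de}
A \emph{piece} of $\overline{R}$ is a connected component of the locus of points lying on exactly $j$ branches of $\Delta$, for some $j\geq 0$.
\end{de}

\begin{prop}\label{pieces}
Every piece has property (K).
\end{prop}
\begin{proof}
Let $C$ be the stable curve at the base of an admissible cover. We call \emph{residue} the local monodromy in $\mathbb{Z}/3$ at a marked point or at a branch of a node. The two residues at a node are opposite, and the residues on each irreducible component add up to zero. Let $B$ be the curve obtained from $C$ by contracting its rational tails.\newline

\emph{First case: $p=3$, and $B$ has no separating node and no node with non-zero residue.} This condition is constant on each piece.

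The number of branch points that land on a given component of $B$ is divisible by three. So they all land on one component $E$. Let $\gamma$ be its geometric genus and $m$ the number of branches of nodes of $B$ lying on it. The dualizing sheaf of $B$ has degree two, and non-negative degree on each component. So $0\leq 2\gamma-2+m\leq 2$. As no node is separating, $(\gamma,m)$ is in the list of Proposition \ref{N}. For the same reasons, the other components of $B$ have type $(0,3)$, $(0,4)$ or $(1,2)$. Let $U$ be the product of the corresponding spaces of Proposition \ref{U}.

We fix the dual graph of $B$ and the component $E$, and we frame all the nodes of $B$. The covers whose three branch points do not lie on a single tail then form a finite image of $N_{\gamma,m}\times U$. The other ones form a finite image of $\overline{M}_{0,4}\times U_{\gamma,m+1}\times U$. Here we use that the cover of the tail, framed at its attaching point, is unique up to isomorphism. Both products have (K) by Propositions \ref{U} and \ref{N}. The pieces in question are the connected components of their images.\newline

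\emph{Second case: all other pieces.} We order the branch points, and we stratify further by the dual graph of $C$ and its residues. It is enough to treat each stratum.

We normalize $C$ at the nodes with non-zero residue, and then at the separating nodes of the resulting curve. We call \emph{blocks} the connected components so obtained, marked by the branch points and by the preimages of the normalized nodes. By assumption, each block has arithmetic genus at most one.

The cover of $C$ is determined up to isomorphism by the covers of the blocks. Indeed, there is only one way to glue at a ramified node. At a separating node, the three ways differ by a deck transformation of one side. So the stratum is a finite image of a product of coarse spaces of covers of blocks. If a block has marked points $y_1,\dots,y_r$, with residues represented by $b_i\in\{-1,0,1\}$, its covers correspond to the line bundles $\eta$ with $\eta^3\simeq\mathcal{O}(\sum b_iy_i)$. There are four kinds of blocks.

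(i) The block is a smooth rational curve. We get $M_{0,r}$.

(ii) The block is smooth of genus one and some residue, say $b_1$, is not zero. Then $2\leq r\leq 5$. We take $y_2$ as origin, so that $\eta$ corresponds to a point $z$ with $3z=\sum b_iy_i$. This equation determines $y_1$ from $z,y_3,\dots,y_r$. We get an open subset of the $(r-1)$-th fibre power of the universal elliptic curve.

(iii) The block is smooth of genus one and all residues are zero. Then none of the $y_i$ is a branch point. If $p=2$, each $y_i$ carries a rational tail with at least two branch points, so $r\leq 2$. If $p=3$, at most two of the $y_i$ lead to the remaining genus of $C$. Any other one carries a rational tail, which must contain all three branch points. So $r\leq 3$. We get a finite image of $U_{1,r}$.

(iv) The block is a cycle of rational curves. On each component we choose a coordinate $t$ which is $0$ and $\infty$ at the nodes and $1$ at one marked point, consistently with an orientation of the cycle. The line bundles of a given multidegree are parametrized by a gluing constant $w\in\mathbb{G}_m$, and the condition on $\eta$ reads
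$$w^3=\pm\prod_i t(y_i)^{b_i}.$$
We get an open subset of a finite disjoint union of tori.

In each case the space has (K), which ends the proof.
\end{proof}

\begin{theo}\label{inj}
For every $i$, the cycle class map $\cl:\CH^i(X)\rightarrow H^{2i}(X)$ is injective.
\end{theo}
\begin{proof}
Let $Z=\overline{R}\setminus R$. By Proposition \ref{proper}, it is a union of components of $\Delta$, hence a union of pieces. By Proposition \ref{pieces}, both $\overline{R}$ and $Z$ have property (K).

Let $z\in\CH^i(X)$ be homologically trivial. We extend $\psi^*z\in\CH^i(R)$ to a class $\overline{z}\in\CH^i(\overline{R})$, of dimension $d=2p-i$. The variety $\overline{R}$ is a rational homology manifold. The exact sequence
$$H_{2d}(Z)\rightarrow H_{2d}(\overline{R})\rightarrow H_{2d}^{BM}(R)=H^{2i}(R)$$
shows that the homology class of $\overline{z}$ comes from $H_{2d}(Z)$.

The Hodge structure $H_{2d}(\overline{R})$ is pure of weight $-2d$. By strictness, the class of $\overline{z}$ comes from $W_{-2d}H_{2d}(Z)$. This subspace is the image of the homology of a resolution of $Z$ (see 8.2.5 of \cite{De}). By Proposition \ref{diagonal} (a), there is a cycle $z'$ supported on $Z$ such that $\overline{z}-z'$ is homologically trivial on $\overline{R}$. By Proposition \ref{diagonal} (b), $\overline{z}=z'$ in $\CH^i(\overline{R})$.

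Restricting to $R$, we get $\psi^*z=0$. As $\psi:R\rightarrow X$ is proper, surjective and generically finite,
$$\deg(\psi)\,z=\psi_*\psi^*z=0.$$
\end{proof}

\section{The generating series of special cycles}

Let $\Gamma'$ be a neat congruence subgroup of $U(V)$ and let $X'=\Gamma'\backslash\mathcal{D}$. The tautological negative plane defines an algebraic vector bundle $\mathcal{S}$ of rank two on $X'$. We fix $1\leq n\leq p$.

Let $x\in V^n$, and let $V_x\subset V$ be the span of its components. Suppose that $V_x$ is positive definite, of dimension $r\geq 0$. The planes orthogonal to $V_x$ form a subdomain $\mathcal{D}_x$ of codimension $2r$. If $\Gamma'_x$ is the stabilizer of $x$, the map $\iota_x:\Gamma'_x\backslash\mathcal{D}_x\rightarrow X'$ is finite. We put
$$Z(x)=\iota_{x*}(1)\cdot c_2(\mathcal{S}^\vee)^{n-r}\in\CH^{2n}(X').$$
If $V_x$ is not positive definite, we put $Z(x)=0$.

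We call \emph{weight function} the restriction to $V^n$ of a locally constant complex function with compact support on $(V\otimes\mathbb{A}_f)^n$.

\begin{de}
Let $\varphi$ be a $\Gamma'$-invariant weight function. For a hermitian matrix $T$ of size $n$ over $k$, we put
$$Z(T,\varphi)=\sum_{x}\varphi(x)Z(x),$$
where $x$ runs over the $\Gamma'$-orbits in $V^n$ with Gram matrix $T$. The generating series of genus $n$ is the formal series
$$\Theta(\tau,\varphi)=\sum_{T\geq 0}Z(T,\varphi)\,e^{2\pi i\tr(T\tau)}.$$
\end{de}

The first sum is finite, and it is compatible with pull-back to smaller level. Suppose that $\varphi$ is $\Gamma$-invariant and that $\Gamma'$ is normal in $\Gamma$. Then $Z(T,\varphi)$ belongs to $\CH^{2n}(X')_{\mathbb{C}}^{\Gamma}=\CH^{2n}(X)_{\mathbb{C}}$.

The following theorem is due to Kudla and Millson \cite{KM}; see also Section 2.2 of \cite{GT}.

\begin{theo}\label{KM}
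The series $\cl(\Theta(\tau,\varphi))$ is the Fourier expansion of a holomorphic Hermitian modular form of genus $n$ and weight $p+2$, with values in $H^{4n}(X',\mathbb{C})$, for a congruence subgroup $\Gamma_\varphi$ of $U(n,n)$. If $n=1$ and $\varphi$ is the characteristic function of a lattice on which $\tr_{k/\mathbb{Q}}(x,y)$ is even and unimodular, it is modular for $SL_2(\mathbb{Z})$.
\end{theo}

We write $M_{p+2}(\Gamma_\varphi)$ for the corresponding space of scalar modular forms.

\begin{theo}\label{main}
Kudla's modularity conjecture holds for $X=U(L_p)\backslash\mathcal{D}$, where $p=2$ or $3$. Namely, for every $1\leq n\leq p$ and every $U(L_p)$-invariant weight function $\varphi$,
$$\Theta(\tau,\varphi)\in\CH^{2n}(X)_{\mathbb{C}}\otimes M_{p+2}(\Gamma_\varphi).$$
This series satisfies the same transformation laws as its cohomology class.
\end{theo}
\begin{proof}
By Theorem \ref{inj}, there is a linear map
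$$\rho:H^{4n}(X,\mathbb{C})\rightarrow\CH^{2n}(X)_{\mathbb{C}}$$
such that $\rho\circ\cl$ is the identity. It does not depend on $\varphi$. The series $\Theta(\tau,\varphi)$ is the image under $\rho$ of the modular form of Theorem \ref{KM}.
\end{proof}

For the Hermitian modular fourfold, the relations take a simple form.

\begin{coro}
Let $p=2$, let $n=1$ and let $\varphi$ be the characteristic function of $L_2^\vee$. For every integer $m\geq 1$,
$$Z(m,\varphi)=240\Big(\sum_{d\mid m}d^3\Big)\,c_2(\mathcal{S}^\vee)\quad\text{in }\CH^2(X).$$
These classes are not zero.
\end{coro}
\begin{proof}
The form $\tr_{k/\mathbb{Q}}(x,y)$ is even and unimodular on $L_2^\vee=\theta^{-1}L_2$. So the series is modular of weight four for $SL_2(\mathbb{Z})$. It is therefore the product of its constant term $c_2(\mathcal{S}^\vee)$ by the Eisenstein series $E_4$.

The boundary $X^*\setminus X$ has dimension one. A general complete intersection surface in $X^*$ avoids it, and meets every non-zero effective cycle of codimension two with positive degree. This applies to $Z(m,\varphi)$.
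\end{proof}

We also obtain relations on varieties of arbitrarily deep level.

\begin{coro}\label{deep}
Let $\varphi$ be a linear combination of translates under $U(V)$ of $\Gamma$-invariant weight functions. For every neat congruence subgroup $\Gamma'$ fixing $\varphi$, the series $\Theta(\tau,\varphi)$ is a Hermitian modular form of weight $p+2$ with values in $\CH^{2n}(X')_{\mathbb{C}}$.
\end{coro}
\begin{proof}
An element $\gamma\in U(V)$ identifies $X$ with $\gamma\Gamma\gamma^{-1}\backslash\mathcal{D}$, compatibly with special cycles. So Theorem \ref{main} applies to each translate. We pull the resulting series back to a common finite cover of $X'$ and add them. Pushing forward to $X'$ and dividing by the degree gives the result.
\end{proof}

\begin{rem}
The proof depends on the dominance of the period map. A family of cyclic triple covers of curves of genus $g$ whose Prym lattice has signature $(p,q)$ has dimension $p+q+g-1$, with $g\leq\min(p,q)+1$. For $p\geq q\geq 2$, this reaches $pq$ only in signatures $(2,2)$, $(3,2)$ and $(3,3)$. The last one involves unramified covers of curves of genus four, for which we have not established property (K).
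\end{rem}

\end{document}
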